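# A short proof of existence for the hyperbolic Keller–Segel model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perthame and Dalibard proved that the hyperbolic Keller–Segel model with quorum sensing has global entropy solutions in every dimension. We give a short proof. We compare two viscous solutions with unrelated viscosities, at two points and at the same time. The resulting inequality is affine in the level-set indicator of each solution, so it survives two successive weak limits. Letting the two points merge gives strong convergence. The proof uses no kinetic equation and no singular integrals. It covers the torus and all bounded $C^1$ domains, and it also gives continuity in time.

## 1. The theorem and its earlier proofs

Let $\Omega$ be a bounded $C^1$ domain in $\mathbb R^N$, or a flat torus, and let $g(r)=r(1-r)$. The model is

$$
\partial_tu+\operatorname{div}(g(u)\nabla S)=0,\qquad -\Delta S+S=u,\qquad \nabla S\cdot n_\Omega=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0. \tag{1}
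$$

The elliptic problem is understood weakly. We write $S=\mathcal Su$ for the unique $S\in H^1(\Omega)$ such that

$$
\int_\Omega\nabla S\cdot\nabla\psi=\int_\Omega(u-S)\psi\qquad\text{for all }\psi\in H^1(\Omega). \tag{2}
$$

**Theorem 1** (Perthame–Dalibard [11, Theorem 2.1]). *Let $u_0$ be measurable with $0\le u_0\le1$. There exist $u\in L^\infty(\mathbb R_+\times\Omega)$ and $S=\mathcal Su\in L^\infty(\mathbb R_+;H^1(\Omega))$, with $0\le u,S\le1$, such that*

$$
\int_0^\infty\!\!\int_\Omega\Big[\eta(u)\partial_t\varphi+q(u)\nabla S\cdot\nabla\varphi-(u-S)(q-g\eta')(u)\,\varphi\Big]+\int_\Omega\eta(u_0)\varphi(0)\ge0 \tag{3}
$$

*whenever $\eta\in C^2$ is convex, $q'=g'\eta'$, and $0\le\varphi\in C^1_c([0,\infty)\times\overline\Omega)$.*

*Moreover, every sequence of viscous solutions (Section 2) with viscosities tending to zero has a subsequence that converges to such a solution in $L^1((0,T)\times\Omega)$ for all $T$.*

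The choice $(\eta,q)=\pm(r,g)$ in (3) gives the weak form of (1), including the initial datum and zero flux through the boundary.

### Previous proofs

The difficulty is strong compactness of the viscous solutions $u_n$. For $N=1$ it follows from the $BV$ bounds of Dolak and Schmeiser [7]. For $N\ge2$ I know of two methods.

* **Perthame and Dalibard [11]** derive a kinetic equation, with an entropy defect measure, for the weak limit $f$ of $f_n=\mathbf 1_{\xi<u_n}$. They identify the weak limit of $u_nf_n$ and bound the resulting remainder by $f(1-f)$. They then prove $f=f^2$ by renormalization, which needs commutator estimates in $(t,x,\xi)$ and a separate argument at $t=0$. This method is still used in recent work [13].
* **Ben Belgacem and Jabin [2]** treat a general class of equations on $\mathbb R^N$ by estimating $|u_n(t,x)-u_n(t,y)|$ uniformly in $n$. The simpler of their two proofs uses the kernels $(|x-y|+h)^{-N}$, a compactness criterion adapted to them, and Calderón–Zygmund bounds.

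### What is new

We estimate $|u_n(t,x)-u_m(t,y)|$ with **independent indices** $n$ and $m$, and take weak limits afterwards. This removes the main technical steps of both methods.

* The chain rule is applied only to viscous solutions, which have square-integrable gradients and attain their initial datum strongly. At that level the coupling is a Lipschitz source term. So no defect measure, limit of $u_nf_n$, renormalization or initial layer appears.
* The two indices can be sent to infinity one after the other. The limit $y\to x$ then involves only fixed functions, and follows from continuity of translations in $L^2$. So no uniform commutator estimate or compactness criterion is needed.

This argument is Section 3. Section 2 is the routine construction of viscous solutions.

Section 4 provides a boundary cutoff, which is trivial on the torus and on smooth domains. The proof in [11] uses global $W^{2,p}$ bounds for $S$, and these can fail on $C^1$ domains [3, Theorem 1.2]. Our cutoff avoids them, so the theorem is proved under its stated hypothesis.

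Section 5 is not needed for Theorem 1. It derives continuity in time in $L^1$, which was left open in [11], and recovers the rigidity theorem of [11].

The individual ingredients are classical. Doubling of variables is due to Kruzhkov [8], and its use on weak limits to DiPerna [5]. Keeping a single time variable by comparing with a viscous solution is familiar from stochastic conservation laws [1]. The case $n=m$ of Lemma 2 is essentially the starting point of [2]. The level-set identities and the quantity $f(1-f)$ come from [10, 11]. The limit in Lemma 4 is the Friedrichs–DiPerna–Lions computation [6].

### Notation and standard tools

Put $Q=(0,T)\times\Omega$ and $H=H^1(\Omega)$. The embedding $L^2(\Omega)\subset H'$ is compact, and $\mathcal S$ extends to the Riesz isometry $H'\to H$.

Suppose $0\le u\le1$ on $Q$, and let $S=\mathcal Su$ and $b=\nabla S$. Testing (2) with $(S-1)_+$, $S_-$ and $S$, and using interior $H^2$ regularity, gives

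$$
0\le S\le1,\qquad|\operatorname{div}b|=|S-u|\le1,\qquad\|S(t)\|_H\le|\Omega|^{1/2},\qquad b\in L^\infty(0,T;H^1_{\rm loc}(\Omega)). \tag{4}
$$

We use three textbook facts about $\mathcal W=\{u\in L^2(0,T;H):\partial_tu\in L^2(0,T;H')\}$; see [9] for the first two.

* $\mathcal W$ embeds in $C([0,T];L^2(\Omega))$, and embeds compactly in $L^2(Q)$.
* For $\varepsilon>0$ and $J\in L^2(Q)^N$, the linear problem $\langle\partial_tu,\psi\rangle+\varepsilon\int\nabla u\cdot\nabla\psi=\int J\cdot\nabla\psi$ for all $\psi\in H$, with $u(0)=u_0$, has a unique solution in $\mathcal W$. It is a continuous affine function of $J$.
* If $u\in\mathcal W$, $\varphi\in C^1(\overline Q)$, and $\eta\in C^2$ has bounded second derivative, then $\frac d{dt}\int\eta(u)\varphi=\langle\partial_tu,\eta'(u)\varphi\rangle+\int\eta(u)\partial_t\varphi$. This follows by mollifying in time, and holds equally on $\Omega\times\Omega$.

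## 2. Viscous solutions

A *viscous solution* with viscosity $\varepsilon>0$ is a function $u$ that belongs to $\mathcal W$ for every $T$, has $0\le u\le1$ and $u(0)=u_0$, and satisfies

$$
\langle\partial_tu,\psi\rangle+\varepsilon\int\nabla u\cdot\nabla\psi=\int g(u)\,b\cdot\nabla\psi\quad(\psi\in H),\qquad b=\nabla S,\quad S=\mathcal Su. \tag{5}
$$

**Existence.** For $v\in L^2(Q)$ put $v^*=\min(v_+,1)$, and solve the linear problem with $J=g(v^*)\nabla\mathcal Sv^*$. The map $v\mapsto J$ is continuous in $L^2$ and has bounded range. So $v\mapsto u$ is continuous on $L^2(Q)$ with relatively compact range, and Schauder's theorem gives a fixed point $u$.

Take a convex $\eta\ge0$ in $C^2$, with $\eta''$ bounded, that vanishes exactly on $[0,1]$. Since $\eta''(u)g(u^*)=0$, testing with $\eta'(u)$ gives $\frac d{dt}\int\eta(u)\le0$. Hence $u=u^*$. Restarting at $T,2T,\dots$ gives a viscous solution.

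**Entropy identity.** Apply (2) to $g(u)\psi$. For test functions $\psi\in H\cap L^\infty$, equation (5) becomes

$$
\partial_tu-\varepsilon\Delta u+b\cdot\nabla g(u)=a(u,S),\qquad a(r,s):=g(r)(r-s). \tag{6}
$$

On $[0,1]^2$ we have $|\partial_ra|<2$ and $|\partial_sa|<1$. Test (6) with $\eta'(u)\varphi$, and apply (2) to $q(u)\varphi$:

$$
\begin{aligned}
\frac d{dt}\int\eta(u)\varphi+\varepsilon\int\eta''(u)|\nabla u|^2\varphi
=\int\Big[&\eta(u)\partial_t\varphi+\big(q(u)b-\varepsilon\eta'(u)\nabla u\big)\cdot\nabla\varphi\\
&-(u-S)(q-g\eta')(u)\varphi\Big].
\end{aligned} \tag{7}
$$

The choice $\eta=r^2/2$, $\varphi=1$ gives $\varepsilon\|\nabla u\|_{L^2(Q)}^2\le C_T$.

**Extraction.** Let $u_n$ be viscous solutions with $\varepsilon_n\to0$, and put $S_n=\mathcal Su_n$ and $b_n=\nabla S_n$. Then $\varepsilon_n\nabla u_n\to0$ in $L^2(Q)$, and $\partial_tu_n$ is bounded in $L^2(0,T;H')$ by (5). By Arzelà–Ascoli, a subsequence converges in $C([0,T];H')$, for every $T$, to some $u$ with $0\le u\le1$. Writing $S=\mathcal Su$ and $b=\nabla S$, we obtain

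$$
e_n:=\|\varepsilon_n\nabla u_n\|_{L^2(Q)}+\|S_n-S\|_{L^2(0,T;H)}\longrightarrow0. \tag{8}
$$

Passing to a further subsequence, we may assume that

$$
f_n(t,x,\xi):=\mathbf 1_{\xi<u_n(t,x)}\overset{*}{\rightharpoonup}f\quad\text{in }L^\infty(\mathbb R_+\times\Omega\times(0,1)).
$$

Then $0\le f\le1$ and $u=\int_0^1f\,d\xi$.

## 3. Strong convergence

In this section $\iint$ denotes integration over $(x,y)\in\Omega\times\Omega$, and the common time variable is usually suppressed.

### Step 1. Compare two viscous solutions

Put

$$
D_{nm}=|u_n(x)-u_m(y)|,\qquad F_{nm}=D_{nm}\,\big(1-u_n(x)-u_m(y)\big),
$$

so that $|F_{nm}|\le D_{nm}\le1$. For a function $\phi(x,y)$, put

$$
B\phi=b(x)\cdot\nabla_x\phi+b(y)\cdot\nabla_y\phi .
$$

**Lemma 2.** *For $0\le\phi\in C_c^1(\Omega\times\Omega)$, all $n,m$, and all $t\in[0,T]$,*

$$
\begin{aligned}
\iint D_{nm}(t)\phi\le{}&\iint|u_0(x)-u_0(y)|\phi+C_{\phi,T}\,(e_n+e_m)\\
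&+\int_0^t\!\!\iint\Big[F_{nm}\,B\phi+\big(4D_{nm}+|S(x)-S(y)|\big)\phi\Big].
\end{aligned} \tag{9}
$$

*Proof.* By (6), the function $w=u_n(x)-u_m(y)$ is a weak solution on $\Omega\times\Omega$ of

$$
\begin{aligned}
\partial_tw-\varepsilon_n\Delta_xw-\varepsilon_m\Delta_yw+b_n(x)\cdot\nabla_xg(u_n(x))&-b_m(y)\cdot\nabla_yg(u_m(y))\\
&=a(u_n,S_n)(x)-a(u_m,S_m)(y).
\end{aligned}
$$

The right side has absolute value at most $2D_{nm}+|S_n(x)-S_m(y)|$.

Test with $\beta_\delta'(w)\phi$, where $\beta_\delta(r)=\sqrt{r^2+\delta^2}$, and integrate over $(0,t)$. The terms containing $\beta_\delta''$ are nonnegative and on the left, so we drop them. The other viscous terms are bounded by $C_{\phi,T}(e_n+e_m)$. Let $\delta\to0$ by dominated convergence.

The Sobolev identity $\nabla|w|=\operatorname{sgn}(w)\nabla w$ and the product rule give

$$
\nabla_xF_{nm}=\operatorname{sgn}(w)\nabla_xg(u_n(x)),\qquad\nabla_yF_{nm}=-\operatorname{sgn}(w)\nabla_yg(u_m(y)).
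$$

So the transport terms, moved to the right and integrated by parts, contribute

$$
\int_0^t\!\!\iint F_{nm}\Big[b_n(x)\cdot\nabla_x\phi+b_m(y)\cdot\nabla_y\phi+\big(\operatorname{div}b_n(x)+\operatorname{div}b_m(y)\big)\phi\Big].
$$

By (4), the two divergences add at most $2D_{nm}\phi$ to the integrand. Finally, replacing $b_n,b_m$ by $b$ and $S_n,S_m$ by $S$ costs at most $C_{\phi,T}(e_n+e_m)$. ∎

### Step 2. Take two weak limits

Let $P(\alpha,\beta)=\alpha(1-\beta)+\beta(1-\alpha)$. As a function of $\xi$, the quantity $P(f_n(x,\xi),f_m(y,\xi))$ is the indicator of the interval between $u_n(x)$ and $u_m(y)$. Therefore

$$
D_{nm}=\int_0^1P(f_n(x),f_m(y))\,d\xi,\qquad F_{nm}=\int_0^1g'(\xi)P(f_n(x),f_m(y))\,d\xi .
$$

Since $P$ is affine in each argument, we can let first $m\to\infty$ and then $n\to\infty$, weakly-* in $L^\infty((0,T)\times\Omega\times\Omega)$. The iterated limits are

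$$
D=\int_0^1P(f(x),f(y))\,d\xi,\qquad F=\int_0^1g'(\xi)P(f(x),f(y))\,d\xi. \tag{10}
$$

Inequality (9) is linear in $(D_{nm},F_{nm})$, so it is preserved. With $K=4$, for each $0\le\phi\in C^1_c(\Omega\times\Omega)$ and almost every $t$,

$$
\iint D(t)\phi\le\iint|u_0(x)-u_0(y)|\phi+\int_0^t\!\!\iint\Big[F\,B\phi+\big(KD+|S(x)-S(y)|\big)\phi\Big]. \tag{11}
$$

### Step 3. Merge the two points

We need a cutoff expressing that $b$ is tangent to the boundary. On the torus, take $\chi_\tau=1$. For domains, the proof is in Section 4.

**Lemma 3.** *Let $b=\nabla\mathcal Su$ with $0\le u\le1$ on $Q$. There are $\chi_\tau\in C_c^1(\Omega;[0,1])$ such that $\chi_\tau\to1$ pointwise and $\|b\cdot\nabla\chi_\tau\|_{L^1(Q)}\to0$ as $\tau\to0$.*

**Lemma 4.** *Let $f:Q\times(0,1)\to[0,1]$ be measurable, and put $u=\int_0^1f\,d\xi$, $S=\mathcal Su$ and $b=\nabla S$. If the functions (10) satisfy (11) for some constant $K\ge0$, then $f\in\{0,1\}$ almost everywhere.*

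*Proof.* Fix $\chi\in C_c^1(\Omega;[0,1])$ and a smooth probability density $\rho$ supported in the unit ball. For small $h$, use in (11)

$$
\phi_h(x,y)=\chi(x)\,h^{-N}\rho\Big(\frac{x-y}h\Big),
$$

and substitute $y=x-hz$. Translations are continuous in $L^2$, and $b\in L^2(0,T;H^1_{\rm loc})$. So as $h\to0$ we have, in $L^2((0,T)\times\operatorname{supp}\chi\times\{|z|<1\})$,

$$
\begin{aligned}
D(t,x,x-hz)&\to D_0:=2\int_0^1f(1-f)(t,x,\xi)\,d\xi,\\
F(t,x,x-hz)&\to F_0:=2\int_0^1g'(\xi)\,f(1-f)(t,x,\xi)\,d\xi,\\
h^NB\phi_h=\rho\,b\cdot\nabla\chi+\chi\,\frac{b(x)-b(x-hz)}h\cdot\nabla\rho&\to\rho\,b\cdot\nabla\chi+\chi\,\big((z\cdot\nabla)b\big)\cdot\nabla\rho .
\end{aligned} \tag{12}
$$

Since $\int z_i\partial_j\rho\,dz=-\delta_{ij}$, the last limit has $z$-integral $b\cdot\nabla\chi-\chi\operatorname{div}b$. The terms of (11) containing differences of $u_0$ or of $S$ tend to zero, again by continuity of translations.

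Now $|F_0|\le D_0\le1$ and $|\operatorname{div}b|\le1$. Thus, for almost every $t$,

$$
\int_\Omega D_0(t)\chi\le(K+1)\int_0^t\!\!\int_\Omega D_0+\|b\cdot\nabla\chi\|_{L^1(Q)}.
$$

Take $\chi=\chi_\tau$ and let $\tau\to0$ along a sequence. Gronwall's lemma gives $D_0=0$. ∎

### Proof of Theorem 1

By Step 2 and Lemma 4, the weak limit $f$ takes only the values $0$ and $1$. Hence

$$
\|u_n-u\|_{L^1(Q)}\le\int_Q\int_0^1|f_n-f|=\int_Q\int_0^1P(f_n,f)\longrightarrow\int_Q\int_0^1P(f,f)=0 .
$$

Integrate (7) in time and drop the nonnegative term containing $\eta''$. The $u_n$ are uniformly bounded and converge in $L^1(Q)$. Together with (8), this lets us pass to the limit in all the remaining terms, which gives (3). The bounds on $S$ are in (4). ∎

## 4. The boundary cutoff

*Proof of Lemma 3.* Choose $d\in C^1(\mathbb R^N)$ with $\Omega=\{d>0\}$ and $\nabla d\ne0$ on $\partial\Omega$. For small $\tau$, the strip $\Sigma_\tau=(0,T)\times\{0<d<\tau\}$ has measure $O(\tau)$, and $|\nabla d|$ is bounded above and away from zero on it.

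Put $\chi_\tau=\gamma(d/\tau)$, where $\gamma:\mathbb R\to[0,1]$ is smooth, equals $0$ on $(-\infty,\frac12]$, and equals $1$ on $[1,\infty)$. By Cauchy–Schwarz it suffices to show that

$$
\frac1\tau\int_{\Sigma_\tau}(b\cdot\nabla d)^2\longrightarrow0. \tag{13}
$$

On a smooth domain this is immediate, since $b$ is bounded, continuous in $x$ up to the boundary, and tangent to it. For a $C^1$ domain we combine an inward shift, as in Savaré [12], with Rellich's identity. (See [4] for the role of conditions like (13) in linear transport.)

Fix $\theta>0$. By uniform approximation, choose $X\in C_c^\infty(\mathbb R^N;\mathbb R^N)$ such that

$$
X\cdot\nabla d>1\quad\text{and}\quad\Big|X-\frac{\nabla d}{|\nabla d|^2}\Big|<\theta\qquad\text{near }\partial\Omega .
$$

Put

$$
A=b\cdot(b\cdot\nabla)X-\tfrac12|b|^2\operatorname{div}X,\qquad L=\int_Q\big[A+(X\cdot b)\Delta S\big].
$$

The integrand belongs to $L^1(Q)$ by (4).

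*Inward shift.* For small $\tau>0$, the diffeomorphism $\Phi_\tau(x)=x+\tau X(x)$ maps $\Omega$ into $\{d>\tau\}$. So $S^\tau=S\circ\Phi_\tau$ belongs to $L^2(0,T;H)$, and

$$
\frac{S^\tau-S}\tau=\frac1\tau\int_0^\tau X\cdot(b\circ\Phi_s)\,ds\longrightarrow X\cdot b\quad\text{in }L^2(Q).
$$

Convexity and (2) give

$$
\frac12\int_Q\big(|\nabla S^\tau|^2-|b|^2\big)\ge\int_Qb\cdot\nabla(S^\tau-S)=-\tau\int_Q(X\cdot b)\Delta S+o(\tau).
$$

On the other hand, changing variables and using $|\Omega\setminus\Phi_\tau(\Omega)|\to0$,

$$
\frac12\int_Q|\nabla S^\tau|^2=\int_0^T\!\!\int_{\Phi_\tau(\Omega)}\big(\tfrac12|b|^2+\tau A\big)+O(\tau^2)\le\frac12\int_{Q\setminus\Sigma_\tau}|b|^2+\tau\int_QA+o(\tau).
$$

Together these give

$$
\frac1{2\tau}\int_{\Sigma_\tau}|b|^2\le L+o(1). \tag{14}
$$

In particular $M:=\limsup_{\tau\to0}\tau^{-1}\int_{\Sigma_\tau}|b|^2$ is finite. By its definition, $M$ does not depend on $\theta$.

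*Rellich's identity.* Let $Y=(X\cdot b)b-\frac12|b|^2X\in L^1(Q)^N$. Since $\nabla b$ is symmetric, $\operatorname{div}Y=A+(X\cdot b)\Delta S$ inside $\Omega$. Test this with $\min(1,(d-\sigma)_+/\tau)$ and let $\sigma\downarrow0$:

$$
-\frac1\tau\int_{\Sigma_\tau}Y\cdot\nabla d=\int_Q\min(1,d/\tau)\operatorname{div}Y=L+o(1).
$$

Subtracting this from (14),

$$
\frac1\tau\int_{\Sigma_\tau}\Big[(X\cdot b)(b\cdot\nabla d)+\tfrac12|b|^2(1-X\cdot\nabla d)\Big]\le o(1).
$$

By the choice of $X$, the integrand is at least $(b\cdot\nabla d)^2/|\nabla d|^2-C\theta|b|^2$, where $C$ depends only on $d$. So the upper limit in (13) is at most $C'M\theta$, with $C'$ independent of $\theta$. Let $\theta\to0$. ∎

This completes the proof of Theorem 1.

## 5. Two by-products

### Continuity in time

**Proposition 5.** *The subsequence constructed above converges in $C([0,T];L^1(\Omega))$ for every $T$. In particular, $u\in C([0,\infty);L^1(\Omega))$.*

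*Proof.* We now know that $f_n\to f$ strongly. Hence $(D_{nm},F_{nm})\to(D,F)$ in $L^2$ as $n,m\to\infty$ jointly, with $n=m$ allowed. By (9),

$$
\limsup_{n,m\to\infty}\ \sup_{t\le T}\iint D_{nm}(t)\phi_h\le\omega(h),
$$

where

$$
\omega(h)=\iint|u_0(x)-u_0(y)|\phi_h+\int_0^T\!\!\iint\Big[|F\,B\phi_h|+\big(4D+|S(x)-S(y)|\big)\phi_h\Big].
$$

Since $D_0=F_0=0$, (12) shows that $\omega(h)\to0$ for fixed $\chi$. The triangle inequality $|u_n(x)-u_m(x)|\le D_{nm}+D_{mm}$ gives

$$
\limsup_{n,m\to\infty}\ \sup_{t\le T}\|u_n(t)-u_m(t)\|_{L^1}\le2\omega(h)+\int_\Omega(1-\chi).
$$

Let $h\to0$, and then $\chi\to1$. ∎

### The rigidity theorem

Theorem 2.2 of [11] was not used above, but it also follows from Lemma 4.

**Proposition 6.** *Let $f(t,x,\xi)$ be measurable, nonincreasing in $\xi$, equal to $1$ for $\xi<0$, and equal to $0$ for $\xi>1$. Put $u=\int_0^1f\,d\xi$, $S=\mathcal Su$ and $b=\nabla S$. Suppose that, in the weak sense,*

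$$
\partial_tf+g'(\xi)\,b\cdot\nabla_xf+a(\xi,S)\,\partial_\xi f+R=\partial_\xi\mu,\qquad f(0)=\mathbf 1_{\xi<u_0}, \tag{15}
$$

*where $|R|\le C_0f(1-f)$ and $\mu\ge0$ is a locally finite measure supported in $\{0\le\xi\le1\}$. Then $f=\mathbf 1_{\xi<u}$, and $u$ satisfies (3).*

*Proof.* Here $b\cdot\nabla f$ means $\operatorname{div}(bf)-f\operatorname{div}b$. For $t<0$, put $f=\mathbf 1_{\xi<u_0}$ and set $b,a,R,\mu$ equal to zero. Then the equation in (15) holds in distributions for $t\in\mathbb R$.

Mollify the equation at scale $\delta$ in $\xi$, denoted by a superscript $\delta$, and at scale $\sigma$ in $(t,x)$. Multiply the equation at $x$ by the mollification of $1-2f(y)$. Add the same expression with $x$ and $y$ exchanged, and integrate over $\xi\in(-1,2)$. After integration by parts in $\xi$, the terms with $\mu$ are nonpositive, because $\partial_\xi f\le0$. Drop them.

Let $\sigma\to0$. No commutator arises: the multiplier $1-2f(y)$ passes inside $\operatorname{div}_x$, and $(a\,\partial_\xi f)^\delta$ is a bounded function, since $-\partial_\xi f(t,x,\cdot)$ is a probability measure on $[0,1]$. Then let $\delta\to0$. The terms behave as follows.

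* The time derivatives give $\partial_tD$.
* The transport terms give $b(x)\cdot\nabla_xF+b(y)\cdot\nabla_yF$, because $\int g'f(x)(1-2f(y))\,d\xi$ differs from $F$ by a function independent of $x$. Writing them in divergence form costs at most $2D$.
* The terms with $R$ are bounded by $2C_0D$, because $\alpha(1-\alpha)\le P(\alpha,\beta)$ on $[0,1]^2$.
* We have $(a\,\partial_\xi f)^\delta=a\,\partial_\xi f^\delta+O(\delta)$ in $L^1_\xi$. Up to this error, the terms with $a$ are the $\xi$-integral of
$$
a(\xi,S(x))\,\partial_\xi P(f^\delta(x),f^\delta(y))+\big[a(\xi,S(y))-a(\xi,S(x))\big]\big(1-2f^\delta(x)\big)\partial_\xi f^\delta(y).
$$
Integrating the first summand by parts shows that, in the limit, these terms are bounded by $2D+|S(x)-S(y)|$.

Thus, with $K=4+2C_0$,

$$
\partial_tD+\operatorname{div}_x(b(x)F)+\operatorname{div}_y(b(y)F)\le\big(KD+|S(x)-S(y)|\big)\mathbf 1_{t>0}.
$$

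Since $D=|u_0(x)-u_0(y)|$ for $t<0$, this implies (11). Lemma 4 and monotonicity give $f=\mathbf 1_{\xi<u}$, and so $R=0$.

Multiplying (15) by $\eta'(\xi)$ and integrating in $\xi$ gives (3) for test functions supported away from $\partial\Omega$. For a general $\varphi$, apply this to $\chi_\tau\varphi$ and use Lemma 3. ∎
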